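\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newcommand{\sast}{_{\ast}}
\newcommand{\bi}{\bar{\iota}}

\begin{document}

\title{\large\bf On the finiteness of induced crossed modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Brown and Wensley on the finiteness of induced crossed
modules is deduced from the universal property and the pigeonhole
principle. No presentation and no ordering of words is needed. Short
algebraic proofs are also given of the best possible bound for the order,
and of the corresponding theorem for finite $p$-groups.
\end{abstract}

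\section*{Introduction}

Whitehead \cite{W} showed that attaching 2-cells to a connected space
gives a second relative homotopy group which is a free crossed module.
Brown and Higgins \cite{BH} extended this to the attachment of an arbitrary
connected cone, for which they introduced the crossed $Q$-module
$\iota\sast M$ {\em induced} from a crossed $P$-module $M$ by a morphism
$\iota:P\to Q$. It carries, for example, the homotopy 2-type of the mapping
cone of $BP\to BQ$. Machine calculation of such examples \cite{BW2} is
underpinned by the principal theorem of Brown and Wensley \cite{BW}:

\medskip
\noindent{\bf Theorem \ref{finite}}\ {\em If $M$ is finite and $\iota P$
has finite index in $Q$, then $\iota\sast M$ is finite.}
\medskip

The proof in \cite{BW} factors $\iota$ as a surjection followed by an
injection, and uses a description of $\iota\sast M$ from \cite{BH} for each
factor. In the injective case the group is presented as a quotient of a
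free product of copies of $M$, and an algorithm rewrites every word so that
its letters occur in a prescribed order. The difficulty is to make this
rewriting stop, since each interchange of two letters alters one of them.

Our aim is to show that all these steps can be omitted. The group
$\iota\sast M$ is generated by $n=[Q:\iota P]$ translates of the image of
$M$. Two letters from the same translate can be merged, however far apart
they stand in a word. Hence a shortest word has at most $n$ letters. This
is the whole argument, and it is written out in Proposition \ref{gen} and
Theorem \ref{finite}, without appeal to any other result.

The idea of bringing letters together by conjugation is classical. It
underlies Dietzmann's lemma \cite{D}, that a finite normal subset of a
group, consisting of elements of finite order, generates a finite subgroup.
Ladra and Thomas \cite{LT} use that lemma to prove the finiteness of non
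abelian tensor products, and Kalithasan and Thomas \cite{KT} obtain a more
general result from Schur's theorem on groups with centre of finite index.
Either tool could be applied after Proposition \ref{gen}, although we have
not seen this done for induced crossed modules. But either would then
contain the real work, and neither is needed. Our merging step is that
used for cyclic subgroups in the first half of the proof of Dietzmann's
lemma in \cite[14.5.7]{R}, and we claim no novelty for it. What is
observed here is that this step alone, applied to the translates of $M$
inside $\iota\sast M$, proves the theorem.

The last two sections are supplements, and play no part in that proof.
They recover the bound $|\iota\sast M|\le |M|^n$ implicit in \cite{BW}, and
the theorem on $p$-groups which is obtained there by topological methods.

\section{Induced crossed modules and their generators}

In this section we fix notation and draw one standard consequence from the
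definition of an induced crossed module.

A {\em crossed $P$-module} consists of a group $M$, a right action of $P$
on $M$ by automorphisms, and a morphism $\mu:M\to P$ such that, for
$x,y\in M$ and $p\in P$,
\begin{itemize}
\item CM1) $\mu(x^p)=p^{-1}(\mu x)p$,
\item CM2) $xy=y\,x^{\mu y}$.
\end{itemize}
Let $\iota:P\to Q$ be a morphism of groups and $\gamma:C\to Q$ a crossed
$Q$-module. A {\em morphism over $\iota$} is a morphism of groups
$f:M\to C$ with $\gamma f=\iota\mu$ and $f(m^p)=(fm)^{\iota p}$. Morphisms
over the identity of $Q$ are called {\em morphisms of crossed $Q$-modules}.

The {\em induced crossed module} \cite{BH} is a crossed $Q$-module
$\delta:\iota\sast M\to Q$, together with a morphism
$\bi:M\to\iota\sast M$ over $\iota$, having the following universal
property: every morphism $f:M\to C$ over $\iota$ is of the form $g\bi$ for
exactly one morphism $g:\iota\sast M\to C$ of crossed $Q$-modules.

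Throughout we write
$$A=\bi(M),\qquad S=\bigcup_{q\in Q}A^q .$$
The set $S$ is $Q$-invariant. It is a union of subgroups of
$\iota\sast M$, and so is closed under inversion.

\begin{prop}\label{gen}
Every element of $\iota\sast M$ is a product of elements of $S$.
\end{prop}

\begin{proof}
These products form a $Q$-invariant subgroup $C$, which is therefore a
crossed $Q$-module under the restriction of $\delta$. Since $A\subseteq C$,
the universal property gives a morphism $g:\iota\sast M\to C$ of crossed
$Q$-modules with $g\bi=\bi$. Regarded as an endomorphism of
$\iota\sast M$, this $g$ is the identity, by uniqueness. So
$C=\iota\sast M$.
\end{proof}

\section{The finiteness theorem}

We now prove the main result. The groups $P$ and $Q$ may be infinite, and
$\iota$ need be neither injective nor surjective.

\begin{thm}\label{finite}
For any crossed module $\mu:M\to P$ with $M$ finite, and any morphism of
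groups $\iota:P\to Q$ whose image has finite index $n$, the group
$\iota\sast M$ is finite.
\end{thm}

\begin{proof}
Since $(\bi m)^{\iota p}=\bi(m^p)$, we have $A^{\iota p}=A$ for all
$p\in P$, and so $A^q$ depends only on the coset $(\iota P)q$. Thus $S$ is
the union of $n$ finite subgroups $A_1,\ldots,A_n$, one for each coset.

Given $x\in\iota\sast M$, use Proposition \ref{gen} to write
$x=x_1\cdots x_k$ with all factors in $S$ and $k$ least. If $k>n$, then two
factors $x_i,x_j$ with $i<j$ lie in the same subgroup $A_r$. Put
$q=\delta x_j$. By CM2),
$$x_i\,x_{i+1}\cdots x_{j-1}\,x_j\;=\;(x_ix_j)\,x_{i+1}^{\,q}\cdots
x_{j-1}^{\,q}.$$
The right hand side has one factor fewer than the left, and all its
factors lie in $S$, because $x_ix_j\in A_r$ and $S$ is $Q$-invariant. This
contradicts the choice of $k$. So every element of $\iota\sast M$ is a
product of at most $n$ elements of the finite set $S$.
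\end{proof}

\section{On the order of an induced crossed module}

The ordered words of \cite{BW} are not needed for finiteness, but they
give a better estimate for the order. In this section we obtain them by an
extremal choice in place of an algorithm. The argument is adapted from
proofs of Dietzmann's lemma: the lexicographic order is used in
\cite[14.5.7]{R}, and the device of keeping the length fixed in \cite{Z}.

\begin{prop}\label{order}
In the situation of Theorem {\em\ref{finite}}, and for any numbering of
the subgroups $A_1,\ldots,A_n$, we have
$$\iota\sast M=A_1A_2\cdots A_n .$$
In particular $|\iota\sast M|\le |M|^n$.
\end{prop}

\begin{proof}
Let $x$ be a product of $k$ elements of $S$. Among the finitely many
sequences $(i_1,\ldots,i_k)$ for which $x\in A_{i_1}\cdots A_{i_k}$, take
the lexicographically first. By CM2), $A_iA_j\subseteq A_jS$ for all $i,j$.
So if $i_r>i_{r+1}$ for some $r$, there is another such sequence beginning
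$(i_1,\ldots,i_{r-1},i_{r+1})$, and it comes earlier. Hence
$i_1\le\cdots\le i_k$. As each $A_i$ is a subgroup, it follows that
$x\in A_1\cdots A_n$.
\end{proof}

\begin{example}{\em
The bound cannot be improved. Let $\iota$ be the inclusion of a subgroup
of index $n$, let $M$ be a finite $P$-module, and let $\mu$ be trivial. The
$Q$-module $V=M\otimes_{\mathbb{Z}P}\mathbb{Z}Q$ has order $|M|^n$, and is
a crossed $Q$-module with trivial boundary. The morphism
$m\mapsto m\otimes1$ over $\iota$ determines a morphism
$\iota\sast M\to V$, which is surjective because $M\otimes 1$ generates
$V$ as a $Q$-module. Therefore $|\iota\sast M|=|M|^n$.}
\end{example}

\section{Finite $p$-groups by algebraic methods}

Corollary 4.3 of \cite{BW} states that $\iota\sast M$ is a finite
$p$-group whenever $M$, $P$ and $Q$ are. Its proof uses the 2-dimensional
Van Kampen theorem, covering spaces and the Mayer--Vietoris sequence. We
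show that Sylow's theorems suffice, and that no condition on $P$ is
required.

\begin{cor}\label{pgroup}
Let $\mu:M\to P$ be a crossed module, $\iota:P\to Q$ a morphism of groups,
and $p$ a prime. Suppose that $M$ and $Q$ are finite $p$-groups. Then
$\iota\sast M$ is a finite $p$-group.
\end{cor}

\begin{proof}
The group $N=\iota\sast M$ is finite by Theorem \ref{finite}. Let $H$ be a
Sylow $p$-subgroup of $N$, and let $K$ be the kernel of $\delta$. Since
$N/K$ embeds in $Q$, it is a $p$-group, and so $N=HK$. By CM2), $K$ is
central in $N$. Hence $H$ is normal in $N$, and so contains every
$p$-subgroup of $N$. In particular it contains each $A^q$, and
Proposition \ref{gen} gives $H=N$.
\end{proof}

\begin{rem}{\em
Some condition on $Q$ is necessary, since the image of $\delta$ contains
the normal closure of $\iota\mu(M)$ in $Q$. For instance, let $M=P$ be a
subgroup of order 2 in $Q=S_3$, with $\mu$ the identity and $\iota$ the
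inclusion. Then $\delta$ is surjective, and $\iota\sast M$ is not a
2-group.}
\end{rem}

\end{document}
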